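\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bW{{\mathbb W}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\one{\mathbf{1}}
\newcommand\GP{\mathbf{GP}_{\mu_0,\mu_1}}

\begin{document}

\title{Geometric martingale Benamou--Brenier transport for arbitrary marginals}
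\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geometric martingale Benamou--Brenier problem asks for the positive price process with given initial and terminal laws whose lognormal volatility is most nearly constant. It has been solved for marginals in convex order with a finite negative moment. We solve it for every pair of laws on $(0,\infty)$ which can be joined by a positive local martingale. No moment is assumed, and the two means may be different or infinite.

For each such pair we construct a geometric Bass local martingale and show that it maximises the expected integrated volatility. It is the only maximiser if and only if the value is finite, and it is always the only maximiser in the overtaking sense. The value equals $\int_0^1\sqrt{2\log^+(Q_0/Q_1)}$ up to an additive error of at most $3/2$, where $Q_0,Q_1$ are the quantile functions of the marginals. This gives an explicit necessary and sufficient condition for uniqueness. The optimiser also depends continuously on the marginals in the weak topology. The proofs rest on a reformulation as a capacity-constrained transport problem for the Gaussian isoperimetric function.
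\end{abstract}

\section{Introduction}

A recurring theme in optimal transport is that the solution of a problem exists in greater generality than its cost suggests. The quadratic cost, and the kinetic energy of its Benamou--Brenier formulation, call for second moments. Yet the monotone coupling is defined for any two laws on the line, and it depends continuously on them. In this paper we establish a result of this kind for a martingale transport problem.

The martingale Benamou--Brenier problem of \cite{BaBeHuKa20} can be written as
\begin{equation}\label{eq:ap}\tag{AP}
\mathbf{AP}_{\nu_0,\nu_1}=\sup_{\substack{M_0\sim\nu_0,\ M_1\sim\nu_1\\ dM_t=\Sigma_t dW_t,\ M\text{ martingale}}}\bE\left[\int_0^1\Sigma_t\,dt\right],
\end{equation}
with $W$ a Brownian motion. For marginals in convex order with second moments it has a unique optimiser in law. On each irreducible component this optimiser is a Bass martingale, that is, a martingale which is an increasing function of a Brownian motion at each time, see \cite{BaBeHuKa20,BaBeScTs23}. Such martingales give a fast way of calibrating a model to option prices \cite{CoHe21}.

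For an asset price the relevant volatility is the lognormal one. This led Backhoff, Loeper and Ob\l\'oj \cite{BaLoOb24} to the problem
\begin{equation}\label{eq:gmbb}\tag{G-mBB}
\mathbf{GmBB}_{\mu_0,\mu_1}=\inf_{\substack{S_0\sim\mu_0,\ S_1\sim\mu_1\\ dS_t=\sigma_tS_tdB_t}}\bE\left[\int_0^1(\sigma_t-\bar\sigma)^2dt\right],
\end{equation}
where $\bar\sigma>0$, and to its companion
\begin{equation}\label{eq:gp}\tag{GP}
\GP=\sup_{\substack{S_0\sim\mu_0,\ S_1\sim\mu_1\\ dS_t=\sigma_tS_tdB_t}}\bE\left[\int_0^1\sigma_t\,dt\right].
\end{equation}
They assume that $\mu_0,\mu_1$ are in convex order and that $\int(x+x^{-1})\mu_i(dx)<\infty$. Their main theorem \cite[Thm.~3.1]{BaLoOb24} states that \eqref{eq:gp} then has a unique optimiser, and the same value as \eqref{eq:ap} for transformed marginals. The proof is a change of numeraire, in the spirit of \cite{CaLaMa14}. Beiglb\"ock, Pammer and Riess \cite{BPR24} obtained this correspondence independently.

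Later work on \eqref{eq:ap} allows these assumptions to be weakened. Hasenbichler, Joseph, Loeper, Ob\l\'oj and Pammer \cite{HJLOP} treat irreducible marginals with a moment of order $1+\varepsilon$, which in the geometric problem means $\int x^{-\varepsilon}\mu_1(dx)<\infty$. Acciaio and Marini \cite[Thm.~1.1]{AcMa26} construct a Bass martingale for every irreducible pair on the line with first moments. Their uniqueness and stability theorems require more, including a moment of order larger than one. Stability under $\mathcal W_2$-convergence of the marginals was proved in \cite{BeJoMaPa23}. Passing from the Bass form to optimality is a real issue when the potentials are not integrable: in dimension two and higher the implication is false, and so is stability, even for compactly supported marginals \cite{BeHaPa26}.

The remaining assumptions exclude natural examples. The log-stable model of Carr and Wu \cite{CaWu03} has no negative moment of any order. In a model with a bubble \cite{CoHo05} the price is a strict local martingale, so its marginals are not in convex order. Problems \eqref{eq:gmbb} and \eqref{eq:gp} make sense in both cases.

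We remove all assumptions other than feasibility. We construct an optimiser of \eqref{eq:gp}, describe it, prove that it is stable, and determine exactly when it is unique. When the value is infinite it still beats every competitor once the integrated volatility is capped at a sufficiently high level. This is a version of the overtaking criterion of growth theory \cite{Ga67}. If $\mu_0$ has a finite mean, the existence of a process of Bass form could also be deduced from \cite{AcMa26}. In that range our contribution is its optimality, uniqueness and stability, and the estimate of the value. If $\mu_0$ has infinite mean, the change of numeraire does not lead to probability measures at all.

Our proofs do not use the theory of \eqref{eq:ap}. We reduce \eqref{eq:gp} to maximising $\iint\cI(p)$, where $\cI$ is the Gaussian isoperimetric function, over densities $p\le1$ on a quadrant with given marginals. The constraint is that of capacity-constrained transport \cite{KoMc15}. The optimal density has the form $\Phi(a(u)-b(k))$, a Gaussian relative of the logistic kernels which describe graphs with given degrees \cite{ChDiSl11}. To compare it with other densities without integrating $a$ or $b$, we exchange coordinates between pairs of points. This is inspired by the use of cyclical invariance for entropic transport with infinite cost in \cite{GhNuBe22}. Our lower bound on the value uses the inverse transform coupling of Jourdain and Margheriti \cite{JoMa20}.

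\section{Preliminaries}\label{sec:prelim}

Let $\bR_+=(0,\infty)$, let $\cP(\bR_+)$ be the set of all probability measures on $\bR_+$, and write $|A|$ for the Lebesgue measure of $A$. For $\mu_0,\mu_1\in\cP(\bR_+)$ we denote the quantile functions by $Q_i$ and the put prices by $P_i(y)=\int(y-x)^+\mu_i(dx)$. We write
$$\mu_0\preccurlyeq\mu_1\quad\text{if}\quad P_0\le P_1\text{ on }\bR_+.$$
For finite and equal means this is the convex order. Since $\int_0^vQ_i=\sup_y(vy-P_i(y))$, it implies $\int_0^v(Q_0-Q_1)\ge0$ for $v\in(0,1)$. We let $\cJ$ be the collection of connected components of the open set $\{P_0<P_1\}$.

The set $\cA=\cA_{\mu_0,\mu_1}$ of admissible processes in \eqref{eq:gmbb} and \eqref{eq:gp} consists of all
$$S_t=S_0\exp\Big(\int_0^t\sigma_sdB_s-\frac12\int_0^t\sigma_s^2ds\Big),\qquad S_0\sim\mu_0,\quad S_1\sim\mu_1.$$
Here $B$ is a Brownian motion started at $0$ on an arbitrary filtered probability space, and $\sigma\ge0$ is progressively measurable with $\int_0^1\sigma_t^2dt<\infty$ a.s. The sign of $\sigma$ is no restriction, since it can be absorbed into $B$, and likewise we take $\Sigma\geq 0$ in \eqref{eq:ap}. We set
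$$V(S)=\int_0^1\sigma_t\,dt,$$
a random variable whose law depends only on the law of $S$. The process $S/S_0$ is a positive local martingale, hence a supermartingale. If the means of $\mu_0,\mu_1$ are finite and equal, $S$ is therefore a martingale, and our problems are those of \cite{BaLoOb24}.

We write $\gamma_t$ for the centred Gaussian law with variance $t$, and $\bW$ for the Wiener measure. The density and distribution function of $\gamma=\gamma_1$ are $\varphi$ and $\Phi$. For $p\in[0,1]$ and $n\ge1$ let
$$\cI(p)=\int_{-\Phi^{-1}(p)}^\infty w\,\gamma(dw)=\varphi(\Phi^{-1}(p)),\qquad \cI_n(p)=\int_{-\Phi^{-1}(p)}^\infty (w\wedge n)\,\gamma(dw).$$
Then $\cI'=-\Phi^{-1}$ and $\cI_n'=\cI'\wedge n$. So $\cI$ is strictly concave, $\cI_n$ is concave, $-p\le\cI_n(p)\le np$, and $\cI_n\uparrow\cI$.

The hazard rate $\lambda(z)=\varphi(z)/\Phi(-z)$ is increasing and convex on $\bR$, see \cite{Sa53}. Since $(\log\Phi)''(z)=-\lambda'(-z)$ and $\lambda'(0)=2/\pi$, it follows that
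\begin{equation}\label{eq:logconc}
(\log\Phi)''\le-\tfrac12\one_{(-\infty,0]}.
\end{equation}
It also follows that
$$H(p):=\frac{\cI(p)}{p(1-p)}$$
is symmetric about $1/2$ and non-increasing on $(0,1/2]$, because $H(\Phi(z))=\lambda(z)+\lambda(-z)$.

Next, let $\nu_i$ be the image of $x\,\mu_i(dx)$ under $x\mapsto1/x$. These measures on $\bR_+$ may be infinite, but $\int y\,\nu_i(dy)=1$. Hence
$$r(u)=|\{k>0:\nu_0((k,\infty))>u\}|,\qquad c(k)=\nu_1((k,\infty))$$
are non-increasing probability densities on $\bR_+$. As $|\{r>k\}|=\nu_0((k,\infty))$, we have
\begin{equation}\label{eq:rows}
\int_{\{r>0\}}g(1/r(u))\,du=\int x\,g(x)\,\mu_0(dx)\qquad\text{for }g\ge0,
\end{equation}
and
\begin{equation}\label{eq:calls}
C_0(k):=\int(r(u)-k)^+du=kP_0(1/k),\qquad C_1(k):=\int_k^\infty c=kP_1(1/k).
\end{equation}
Let $\cK$ be the set of measurable $p:\bR_+^2\to[0,1]$, identified up to null sets, with
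$$\int p(u,k)\,dk=r(u),\qquad\int p(u,k)\,du=c(k)\qquad\text{a.e.}$$
For $J\in\cJ$ let $K_J=\{1/x:x\in J\}$ and let $U_J$ be the interior of the interval $\{r\in K_J\}$. We call $U_J\times K_J$ a \emph{block}. The intervals $K_J$ are the components of $\{C_0<C_1\}$, and the intervals $U_J$ are also pairwise disjoint.

\begin{lemma}\label{lem:blocks}
Let $\mu_0\preccurlyeq\mu_1$ and $p\in\cK$.
\begin{enumerate}
\item[(i)] Each $U_J$ is non-empty.
\item[(ii)] Outside the blocks, $p(u,k)=\one_{\{k<r(u)\}}$ a.e. Hence, within each block, the difference of two elements of $\cK$ has zero integral along almost every row and column.
\item[(iii)] Let $\bar u,\bar k\in[0,\infty]$ be such that $p=1$ a.e.\ on $(0,\bar u)\times(0,\bar k)$ and $p=0$ a.e.\ on $(\bar u,\infty)\times(\bar k,\infty)$. Then for each $J\in\cJ$, either $\bar u\le\inf U_J$ and $\bar k\ge\sup K_J$, or $\bar u\ge\sup U_J$ and $\bar k\le\inf K_J$.
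\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $U_J$ were empty, $C_0$ would be affine on $K_J$. Then $C_1-C_0$ would be convex and positive on $K_J$ with limit zero at both ends, which is impossible.

(ii) Since $0\le p\le1$, for a.e.\ $u$ and all $\kappa>0$ we have
\begin{equation}\label{eq:rowineq}
\int_\kappa^\infty p(u,k)\,dk\ge(r(u)-\kappa)^+.
\end{equation}
The two sides integrate to $C_1(\kappa)$ and $C_0(\kappa)$, and both are continuous in $\kappa$. So for a.e.\ $u$ equality holds for all $\kappa$ in $Z=\{C_0=C_1\}$. Equality forces $p(u,\cdot)=1$ a.e.\ on $(0,\kappa)$ if $\kappa\le r(u)$, and $p(u,\cdot)=0$ a.e.\ on $(\kappa,\infty)$ if $\kappa\ge r(u)$. If $r(u)\in Z$, apply this to $\kappa=r(u)$. If $r(u)\in K_J$, apply it to those endpoints of $K_J$ which lie in $\bR_+$. The case $r(u)=0$ is trivial.

(iii) We have $r\ge\bar k$ a.e.\ on $(0,\bar u)$ and $r\le\bar k$ a.e.\ on $(\bar u,\infty)$. If $\bar k\in\bR_+$, then \eqref{eq:rowineq} is an equality at $\kappa=\bar k$ for a.e.\ $u$, so $\bar k\in Z$. In all cases $\bar k\notin K_J$. If $\bar k\ge\sup K_J$, then $r<\bar k$ on $U_J$ and so $\bar u\le\inf U_J$. If $\bar k\le\inf K_J$, then $r>\bar k$ on $U_J$ and so $\bar u\ge\sup U_J$.
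\end{proof}

\section{Main results}

Our first result covers every pair of marginals for which there is anything to optimise.

\begin{theorem}\label{thm:main}
Let $\mu_0,\mu_1\in\cP(\bR_+)$. Then $\cA$ is non-empty if and only if $\mu_0\preccurlyeq\mu_1$. In this case there is $S^*\in\cA$ such that every $S\in\cA$ whose law differs from that of $S^*$ satisfies
\begin{equation}\label{eq:overtake}
\limsup_{n\to\infty}\Big(\bE[V(S)\wedge n]-\bE[V(S^*)\wedge n]\Big)<0.
\end{equation}
The process $S^*$ attains \eqref{eq:gp}, and
\begin{equation}\label{eq:static}
\GP=\max_{p\in\cK}\iint\cI(p(u,k))\,du\,dk.
\end{equation}
The optimiser of \eqref{eq:gp} is unique in law if and only if $\GP<\infty$.
\end{theorem}

Property \eqref{eq:overtake} determines the law of $S^*$ whether or not the value is finite. The next result reads the value off the marginals, up to a universal additive constant. Let
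$$D=\int_0^1\sqrt{2\log^+\frac{Q_0(v)}{Q_1(v)}}\,dv,\qquad\theta(\rho)=(1-\rho)^+H(\rho\wedge\tfrac12)\quad\text{for }\rho>0.$$

\begin{theorem}\label{thm:value}
If $\mu_0\preccurlyeq\mu_1$, then
\begin{equation}\label{eq:value}
D-1\ \le\ \int_0^1\theta\Big(\frac{Q_1(v)}{Q_0(v)}\Big)dv\ \le\ \GP\ \le\ D+\frac32 .
\end{equation}
In particular, \eqref{eq:gp} has a unique optimiser in law if and only if $D<\infty$. The middle inequality becomes false if $\theta$ is increased at any point of $(0,1)$.
\end{theorem}

We have not tried to optimise the constants $1$ and $3/2$. For the quadratic problem we obtain the following dichotomy.

\begin{corollary}\label{cor:gmbb}
Let $\mu_0\preccurlyeq\mu_1$. Then $\Lambda=\int_0^1\log(Q_0/Q_1)\,dv$ is well defined in $[0,\infty]$. If $\Lambda=\infty$, every admissible process has infinite cost in \eqref{eq:gmbb}. If $\Lambda<\infty$, then $S^*$ is the unique optimiser in law of \eqref{eq:gmbb}, and
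$$\mathbf{GmBB}_{\mu_0,\mu_1}=\bar\sigma^2+2\Lambda-2\bar\sigma\,\GP<\infty.$$
\end{corollary}

To describe $S^*$ we extend the geometric Bass martingales of \cite{BaLoOb24}. The generating function is now allowed to vanish, and $S_0$ need not be integrable.

\begin{definition}\label{def:bass}
Let $F:\bR\to[0,\infty)$ be non-decreasing and write $F(t,\cdot)=F*\gamma_{1-t}$. Let $\beta$ be a probability measure on $\bR$ with $0<F(0,\cdot)<\infty$ $\beta$-a.e. Suppose the law of $X$ has density $F(X_1)/F(0,X_0)$ with respect to that of Brownian motion with initial law $\beta$. A process with the law of $(1/F(t,X_t))_{t\in[0,1]}$ is called a \emph{geometric Bass local martingale}.
\end{definition}

\begin{theorem}\label{thm:structure}
Let $\mu_0\preccurlyeq\mu_1$.
\begin{enumerate}
\item[(i)] A process $S\in\cA$ has the law of $S^*$ if and only if it is constant in time on $\{S_0\notin\bigcup_{J\in\cJ}J\}$ and, for each $J\in\cJ$, is a geometric Bass local martingale conditionally on $\{S_0\in J\}$.
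\item[(ii)] The law of $S^*$ on $C([0,1])$ is a continuous function of $(\mu_0,\mu_1)$ for the weak topologies.
\item[(iii)] The pair $(\mu_0,\mu_1)$ is a weak limit of pairs in convex order with compact support in $\bR_+$.
\end{enumerate}
\end{theorem}

Thus the pairs $\mu_0\preccurlyeq\mu_1$ form the weak closure, in $\cP(\bR_+)^2$, of the class treated in \cite{BaLoOb24}, and $S^*$ is the only continuous extension of the optimiser found there. The link with \eqref{eq:ap} persists whenever $\mu_0$ has a finite mean, which by scaling we may take to be one. Any loss of mean becomes an atom at zero.

\begin{proposition}\label{prop:ap}
Let $\mu_0\preccurlyeq\mu_1$ with $\int x\,\mu_0(dx)=1$, and set $\bar\nu_1=\nu_1+(1-\nu_1(\bR_+))\delta_0$. Then $\GP=\mathbf{AP}_{\nu_0,\bar\nu_1}$. The latter problem is attained, and its optimiser is unique in law if $D<\infty$.
\end{proposition}

\begin{remark}
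Let $\mu_0=\delta_1$. Then $\mu_0\preccurlyeq\mu_1$ means that $\mu_1$ has mean at most one, and \eqref{eq:gp} has a unique optimiser exactly when $\int\sqrt{\log^+(1/x)}\,\mu_1(dx)<\infty$. In the Carr--Wu model $\log S_1$ is stable with index in $(1,2)$, hence integrable, so Corollary~\ref{cor:gmbb} applies with $\Lambda<\infty$. For the pure bubble $\mu_1=\delta_\rho$, $\rho<1$, we get $S_t^*=\rho/\Phi(X_t/\sqrt{1-t})$, where $X$ is Brownian motion started at $\Phi^{-1}(\rho)$ and conditioned on $X_1>0$.
\end{remark}

We solve the static problem in section~\ref{sec:static} and prove Theorem~\ref{thm:main} in section~\ref{sec:proof}. Section~\ref{sec:value} contains the proofs of Theorem~\ref{thm:value} and Corollary~\ref{cor:gmbb}. Theorem~\ref{thm:structure} is proved in section~\ref{sec:structure}, and Proposition~\ref{prop:ap} in section~\ref{sec:relations}.

\section{A capacity-constrained transport perspective}\label{sec:static}

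Throughout this section $\mu_0\preccurlyeq\mu_1$. Suppose that $\mu_0(dx)\pi_x(dy)$ is a coupling of $\mu_0$ and $\mu_1$ with $\int y\,\pi_x(dy)\le x$. Define
\begin{equation}\label{eq:q}
q(x,k)=\frac1x\int y\,\one_{\{ky<1\}}\,\pi_x(dy),\qquad p(u,k)=q(1/r(u),k),
\end{equation}
with $p(u,\cdot)=0$ if $r(u)=0$. Then $0\le q\le1$, $\int q(x,k)\,dk=1/x$ and $\int xq(x,k)\,\mu_0(dx)=c(k)$. By \eqref{eq:rows}, $p\in\cK$ and
\begin{equation}\label{eq:pq}
\iint\cI(p)\,du\,dk=\iint x\,\cI(q(x,k))\,dk\,\mu_0(dx),
\end{equation}
and the same holds for $\cI_n$. We first apply this to a supermartingale version of the coupling of \cite{JoMa20}.

\begin{lemma}\label{lem:JM}
There is $p\in\cK$ with $\iint\cI(p)\ge\int_0^1\theta(Q_1/Q_0)\,dv$.
\end{lemma}

\begin{proof}
Let $A_\pm(v)=\int_0^v(Q_0-Q_1)^\pm$, so that $A_+\ge A_-$. For $0<s<A_\pm(1)$ let $v_\pm(s)=\inf\{v:A_\pm(v)>s\}$. The map $v_\pm$ sends Lebesgue measure to $(Q_0-Q_1)^\pm dv$, and $v_+\le v_-$ where both are defined. Set
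$$y=Q_1(v_+),\qquad x=Q_0(v_+),\qquad x'=Q_0(v_-),\qquad y'=Q_1(v_-).$$
For a.e.\ $s$ we have $y<x$, and also $x\le x'<y'$ if $s<A_-(1)$. Let $\eta$ be the image under $Q_0$ of Lebesgue measure on $\{Q_0=Q_1\}$. Then
\begin{align*}
\mu_0&=\eta+\int_0^{A_+(1)}\Big(\frac{\delta_x}{x-y}+\frac{\delta_{x'}}{y'-x'}\Big)ds,\\
\mu_1&=\eta+\int_0^{A_+(1)}\Big(\frac{\delta_y}{x-y}+\frac{\delta_{y'}}{y'-x'}\Big)ds,
\end{align*}
where the primed terms are omitted for $s\ge A_-(1)$.

We leave $\eta$ in place. For $s\ge A_-(1)$ we send $x$ to $y$. For $s<A_-(1)$ we send each $\xi\in\{x,x'\}$ to the law $h\delta_y+(1-h)\delta_{y'}$ with mean $\xi$. This maps the first integrand to the second, because they have the same mass and the same first moment. We obtain a coupling as above, and hence some $p\in\cK$.

As $q$ is linear in the kernel and $\cI\geq0$ is concave, \eqref{eq:pq} is at least the total contribution of these elementary moves. The two-point move from $\xi$ contributes, per unit mass,
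$$\xi\Big(\frac1y-\frac1{y'}\Big)\cI\Big(\frac{hy}\xi\Big)=h\Big(1-\frac y\xi\Big)H\Big(\frac{hy}{\xi}\Big)\ge h\,\theta\Big(\frac y\xi\Big)\ge h\,\theta\Big(\frac yx\Big).$$
The equality uses $1-hy/\xi=(1-h)y'/\xi$ and $1-h=(\xi-y)/(y'-y)$. The inequalities use the shape of $H$ and the fact that $\theta$ is non-increasing. The move from $x$ to $y$ contributes $(x/y)\cI(y/x)\ge\theta(y/x)$ per unit mass. So in both cases each unit of mass arriving at $y$ contributes at least $\theta(y/x)$, and
$$\iint\cI(p)\ge\int_0^{A_+(1)}\frac{\theta(y/x)}{x-y}\,ds=\int_0^1\theta(Q_1/Q_0)\,dv.\qedhere$$
\end{proof}

We call $p\in\cK$ a \emph{Bass density} if on each block
$$p(u,k)=\Phi(a_J(u)-b_J(k))\quad\text{a.e.}$$
for some measurable $a_J:U_J\to\bR$ and $b_J:K_J\to\bR$. The next proposition is the core of the paper. It assumes no integrability of $a_J$, $b_J$ or $\cI(p^*)$.

\begin{proposition}\label{prop:key}
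Let $p^*$ be a Bass density and let $p\in\cK$, $p\ne p^*$. Then
$$\limsup_{n\to\infty}\iint\big(\cI_n(p)-\cI_n(p^*)\big)\,du\,dk<0.$$
In particular there is at most one Bass density.
\end{proposition}

\begin{proof}
In Steps 1--3 we fix $n$ and work inside one block. We drop the index $J$, and write $z=a(u)-b(k)$ and $p^*(E)=\iint_Ep^*$.

\emph{Step 1: using the marginals.} For $s\in\bR$ we split the block into four product sets:
\begin{align*}
E_s&=\{a>s,\ b\le s+n\},& E_s'&=\{a\le s,\ b>s+n\},\\
G_s&=\{a\le s,\ b\le s+n\},& G_s'&=\{a>s,\ b>s+n\}.
\end{align*}
We have $\one_{E_s}-\one_{E_s'}=\one_{\{a>s\}}-\one_{\{b>s+n\}}$. By Lemma~\ref{lem:blocks}(ii), $p^*-p$ therefore has the same integral over $E_s$ and $E_s'$. As $p\ge0$,
\begin{equation}\label{eq:step1}
\iint_{E_s}(p^*-p)\le\min\{p^*(E_s),p^*(E_s')\}\le\sqrt{p^*(E_s)\,p^*(E_s')}.
\end{equation}

\emph{Step 2: exchanging coordinates.} For $(u,k)\in G_s\cup G_s'$ consider the axis-parallel rectangle in the $(x,y)$-plane with opposite corners $(a(u),b(k))$ and $(s,s+n)$. Let $A_s(u,k)$ be the area of its part in $\{x\le y\}$, and set $\omega_s=e^{-A_s/2}$. On $E_s\cup E'_s$ set $\omega_s=0$.

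Take $(u,k)\in E_s$ and $(u',k')\in E_s'$, so that $(u',k)\in G_s$ and $(u,k')\in G'_s$. We have
$$\log\frac{p^*(u,k)\,p^*(u',k')}{p^*(u',k)\,p^*(u,k')}=\int_{a(u')}^{a(u)}\int_{b(k)}^{b(k')}(\log\Phi)''(x-y)\,dy\,dx.$$
The domain of integration contains the rectangles attached to $(u',k)$ and to $(u,k')$, and these have disjoint interiors. So \eqref{eq:logconc} gives
$$p^*(u,k)\,p^*(u',k')\le(\omega_sp^*)(u',k)\;(\omega_sp^*)(u,k').$$
Exchanging $u$ and $u'$ is a measure-preserving bijection from $E_s\times E_s'$ to $G_s\times G_s'$. Integrating, we find
\begin{equation}\label{eq:step2}
\sqrt{p^*(E_s)\,p^*(E_s')}\le\Big(\iint_{G_s}\omega_sp^*\iint_{G'_s}\omega_sp^*\Big)^{1/2}\le\frac12\iint\omega_s\,p^*.
\end{equation}

\emph{Step 3: integrating in $s$.} Fix $(u,k)$ and let $d_n=|z+n|\wedge n$. Endpoints aside, $(u,k)\in G_s\cup G'_s$ exactly when $s$ lies outside the interval between $a(u)$ and $b(k)-n$. Let $t$ be the distance from $s$ to this interval. The rectangle then has sides $t$ and $t+|z+n|$. Measure distances $\xi\in[0,t]$ and $\eta\in[0,t+|z+n|]$ along these sides from the corner $(s,s+n)$. On the rectangle $y-x=n\pm(\eta-\xi)$ with a fixed sign. So its part in $\{x\le y\}$ contains either $\{\eta\ge\xi\}$ or $\{\eta\le\xi+d_n\}$. In both cases $A_s\ge t^2/2+td_n$, whence
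$$\frac12\int_\bR\omega_s(u,k)\,ds\le e_n(u,k):=\int_0^\infty e^{-t^2/4-td_n/2}\,dt.$$
Let $\zeta_N=\int_{-N}^N\one_{E_s}\,ds$. Combining the last bound with \eqref{eq:step1} and \eqref{eq:step2} gives $\iint\zeta_N(p^*-p)\le\iint e_np^*$. As $N\to\infty$, $\zeta_N$ increases to $(z+n)^+$. Since $p\le1$,
$$\zeta_N(p^*-p)\ge-(z+n)^+\Phi(-z).$$
The function $(z+n)^+\Phi(-z)$ is bounded and vanishes for $z\le-n$. It is thus at most a constant multiple of $\Phi(z)=p^*$, which is integrable. Fatou's lemma yields
\begin{equation}\label{eq:step3}
\iint(z+n)^+(p^*-p)\le\iint e_n\,p^*.
\end{equation}

\emph{Step 4: conclusion.} On the union $O$ of the blocks let
$$R_n=\cI_n(p^*)+\cI_n'(p^*)(p-p^*)-\cI_n(p)\ge0.$$
Since $\cI_n'(p^*)=n-(z+n)^+$, we have
$$\cI_n(p)-\cI_n(p^*)+R_n=n(p-p^*)+(z+n)^+(p^*-p).$$
We integrate over each block, use \eqref{eq:step3} and Lemma~\ref{lem:blocks}(ii), and sum over the blocks. This gives
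$$\iint_{\bR_+^2}\big(\cI_n(p)-\cI_n(p^*)\big)\le\iint_Oe_n\,p^*-\iint_OR_n.$$
Now $e_n\le\sqrt\pi$, and $e_n\to0$ pointwise because $d_n\to\infty$. So the first term on the right tends to zero. Also $R_n$ converges pointwise to $\cI(p^*)+\cI'(p^*)(p-p^*)-\cI(p)$, which is strictly positive where $p\ne p^*$. By Fatou's lemma, $\liminf_n\iint_OR_n>0$.

Finally, two distinct Bass densities would satisfy the asserted inequality in both orders, which is impossible.
\end{proof}

We turn to existence. Consider all integrable functions on $\bR_+^2$ of the form $\Phi(a(u)-b(k))$, where $a:\bR_+\to[-\infty,\infty)$ is non-increasing and $b:\bR_+\to(-\infty,\infty]$ is non-decreasing. Let $\cB$ be the closure of this set in $L^1(\bR_+^2)$. It does not depend on the marginals. Each element of $\cB$ has a version which is non-increasing in both variables.

\begin{lemma}\label{lem:compact}
A sequence $p_n\in\cB$ whose marginals $r_n,c_n$ converge in $L^1(\bR_+)$ has a subsequence converging in $L^1(\bR_+^2)$.
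\end{lemma}

\begin{proof}
Extend $p_n$ by zero to $\bR^2$. By monotonicity, translation by $h>0$ in the first or second variable changes $p_n$ in $L^1$ by $2\int_0^hr_n$ or $2\int_0^hc_n$. The mass outside $(0,N)^2$ is at most $\int_N^\infty(r_n+c_n)$. These quantities tend to zero uniformly in $n$ as $h\to0$ and $N\to\infty$, so the Kolmogorov--Riesz theorem applies.
\end{proof}

\begin{proposition}\label{prop:exist}
There is exactly one Bass density $p^*$, and $\cK\cap\cB=\{p^*\}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:key} it suffices to show that $\cK\cap\cB$ is non-empty and consists of Bass densities.

Take $p\in\cK$, which exists by Lemma~\ref{lem:JM}. Cut $(0,n)^2$ into squares of side $1/n$. On each square let $\tilde p_n$ be the average of $(1-n^{-3})p+n^{-3}/2$, and let $\tilde p_n=0$ outside $(0,n)^2$. Then $\tilde p_n\to p$ in $L^1$, and we may view $\tilde p_n$ as a matrix with entries in $(0,1)$. Maximise $\sum_{i,j}\cI(p_{ij})$ over matrices with entries in $[0,1]$ and the same row and column sums as $\tilde p_n$. The maximiser has no entry equal to $0$ or $1$: otherwise a small move towards $\tilde p_n$ would improve it, since $\cI'(0+)=\infty$ and $\cI'(1-)=-\infty$. By the Lagrange multiplier rule it has the form $p_{ij}=\Phi(a_i-b_j)$.

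Permute rows and columns so that $a$ is non-increasing and $b$ is non-decreasing, and set $a=-\infty$, $b=\infty$ on $[n,\infty)$. We obtain $p_n\in\cB$ whose marginals are the non-increasing rearrangements of those of $\tilde p_n$. Rearrangement is a contraction in $L^1$, so these marginals converge to $r$ and $c$. Lemma~\ref{lem:compact} gives an element of $\cK\cap\cB$.

Now let $p\in\cK\cap\cB$, and write $p=\lim_n\Phi(a_n-b_n)$ a.e.\ with $a_n,b_n$ as in the definition of $\cB$. Fix $J\in\cJ$ and $u_0\in U_J$. Since $r>0$ on the open interval $U_J$, $a_n(u_0)$ is finite for large $n$. Subtracting it from $a_n$ and $b_n$, we may assume $a_n(u_0)=0$. By Helly's theorem, along a subsequence $a_n\to a$ and $b_n\to b$ pointwise, where $a,b$ are monotone with values in $[-\infty,\infty]$. With $\sup\emptyset=0$, both pairs
\begin{align*}
(u_1,k_1)&=\big(\sup\{a=\infty\},\ \sup\{b<\infty\}\big),\\
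(u_2,k_2)&=\big(\sup\{a>-\infty\},\ \sup\{b=-\infty\}\big)
\end{align*}
satisfy the hypothesis of Lemma~\ref{lem:blocks}(iii). Since $u_1\le u_0<\sup U_J$, we get $u_1\le\inf U_J$ and $k_1\ge\sup K_J$. Since $u_2\ge u_0>\inf U_J$, we get $u_2\ge\sup U_J$ and $k_2\le\inf K_J$. So $a$ is finite on $U_J$, $b$ is finite on $K_J$, and $p=\Phi(a-b)$ a.e.\ on the block.
\end{proof}

\section{A proof of Theorem \ref{thm:main} via a change of measure}\label{sec:proof}

To $S\in\cA$ we attach the process
$$W_t=\int_0^t\sigma_s\,ds-B_t,$$
and the density $p_S\in\cK$ given by \eqref{eq:q} for the law of $(S_0,S_1)$. As $W_1\ge-B_1$, the variable $W_1\wedge n$ is integrable. The difference $V(S)\wedge n-W_1\wedge n$ is bounded by $|B_1|$ in absolute value and converges to $B_1$, so
\begin{equation}\label{eq:VW}
\bE[V(S)\wedge n]-\bE[W_1\wedge n]\to0.
\end{equation}
Since $S$ may be a strict local martingale, Girsanov's theorem only gives an inequality.

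\begin{lemma}\label{lem:girsanov}
Let $S\in\cA$ and $0\le s\le t\le1$. For an $\cF_s$-measurable random vector $\xi$ and a measurable $g\ge0$,
$$\bE\big[S_t\,g\big(\xi,(W_v-W_s)_{v\in[s,t]}\big)\,\big|\,\cF_s\big]\le S_s\int g\big(\xi,(w_v-w_s)_{v\in[s,t]}\big)\,\bW(dw).$$
\end{lemma}

\begin{proof}
Set $\sigma$ to zero after the first time $v\geq s$ at which $\int_s^v\sigma^2=N$. For the modified processes $S$ and $W$ equality holds, by Novikov's criterion and Girsanov's theorem. They agree with the original ones on $\{\int_s^1\sigma^2<N\}$. Restrict the left-hand side to this event and let $N\to\infty$.
\end{proof}

In the other direction we use the change of numeraire of \cite{BaLoOb24,BPR24}, allowing the density to vanish as in \cite{DeSc95}.

\begin{lemma}\label{lem:numeraire}
Let $W$ be a $\bQ$-Brownian motion and $dM_t=\Sigma_tdW_t$ with $\Sigma\ge0$. Assume that $M\ge0$, that $M_0>0$ and that $M/M_0$ is a martingale. Under $d\bP=(M_1/M_0)\,d\bQ$ the process $M$ is strictly positive, $\sigma=\Sigma/M$ satisfies $\int_0^1\sigma_t^2dt<\infty$, the process $B_t=\int_0^t\sigma_sds-W_t$ is a Brownian motion, and $S=1/M$ solves $dS_t=\sigma_tS_tdB_t$.
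\end{lemma}

\begin{proof}
The process $M$ is absorbed at zero and $\bP(M_1=0)=0$. So $\min_tM_t>0$ $\bP$-a.s., which gives the first two claims. The third is Girsanov's theorem for an absolutely continuous change of measure \cite[Ch.~VIII]{ReYo99}. By It\^o's formula, $dS_t=S_t(-\sigma_tdW_t+\sigma_t^2dt)=\sigma_tS_tdB_t$.
\end{proof}

We now build an admissible process from any $p\in\cK$ which is non-increasing in $k$. Define
$$f_p(u,w)=|\{k>0:p(u,k)>\Phi(-w)\}|.$$
This function is non-decreasing in $w$. As $\Phi(-w)$ is uniformly distributed under $\gamma$, we have $\int f_p(u,w)\gamma(dw)=r(u)$ for a.e.\ $u$. On $\bR_+\times C([0,1])$, with coordinates $(u,W)$, let
\begin{equation}\label{eq:construction}
M_t=\big(f_p(u,\cdot)*\gamma_{1-t}\big)(W_t),\qquad\bP^p=M_1\cdot(du\otimes\bW),\qquad S^p=1/M.
\end{equation}
For a.e.\ $u$, $M$ is the continuous $\bW$-martingale with terminal value $f_p(u,W_1)$. It starts at $r(u)$, and its diffusion coefficient is non-negative. So Lemma~\ref{lem:numeraire} applies with $\bQ=r(u)du\otimes\bW$, and it produces $\bP^p$.

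Under $\bP^p$ the variable $u$ has density $r$, so $S^p_0\sim\mu_0$ by \eqref{eq:rows}. By monotonicity in $k$, the conditions $f_p(u,w)>k$ and $p(u,k)>\Phi(-w)$ are equivalent unless $k=f_p(u,w)$. Hence $(du\otimes\bW)(M_1>k)=c(k)$ for a.e.\ $k$. So the image of $du\otimes\bW$ under $M_1$, restricted to $\bR_+$, is $\nu_1$, and $S_1^p\sim\mu_1$ under $\bP^p$. Thus $S^p\in\cA$, and the process attached to it is the coordinate process $W$. By Fubini's theorem,
\begin{equation}\label{eq:valueSp}
\bE^{\bP^p}[W_1\wedge n]=\iiint(w\wedge n)\one_{\{p(u,k)>\Phi(-w)\}}\,\gamma(dw)\,du\,dk=\iint\cI_n(p).
\end{equation}

\begin{proposition}\label{prop:dynamic}
Let $S\in\cA$ and $p=p_S$. Then
$$\limsup_{n\to\infty}\Big(\bE[V(S)\wedge n]-\iint\cI_n(p)\Big)\le0,$$
and the inequality is strict unless $S$ has the law of $S^p$.
\end{proposition}

\begin{proof}
Using a regular conditional law of $(S_1,W_1)$ given $S_0$, define measures on $\bR$ by
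$$\kappa_{x,k}(A)=\frac1x\,\bE\big[S_1\one_{\{kS_1<1\}}\one_{\{W_1\in A\}}\,\big|\,S_0=x\big],\qquad k\ge0.$$
By Lemma~\ref{lem:girsanov}, $\kappa_{x,k}\le\kappa_{x,0}\le\gamma$ for $\mu_0$-a.e.\ $x$. The mass of $\kappa_{x,k}$ is $q(x,k)$. Among measures below $\gamma$ with this mass, the restriction of $\gamma$ to the half-line
$$T_{x,k}=\{w:q(x,k)>\Phi(-w)\}$$
maximises the integral of every non-decreasing function in $L^1(\gamma)$. It is the only maximiser for the function $w$. Hence
$$\Delta_n(x,k):=\cI_n(q(x,k))-\int(w\wedge n)\,\kappa_{x,k}(dw)\ge0,$$
and $\Delta=\lim_n\Delta_n$ vanishes only if $\kappa_{x,k}=\gamma|_{T_{x,k}}$. Since $\int_0^\infty S_1\one_{\{kS_1<1\}}dk=1$, \eqref{eq:pq} for $\cI_n$ gives
$$\iint\cI_n(p)-\bE[W_1\wedge n]=\iint x\,\Delta_n(x,k)\,dk\,\mu_0(dx).$$
By \eqref{eq:VW} and Fatou's lemma, the asserted inequality holds, and it is strict unless $\Delta=0$ a.e.

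Suppose that $\Delta=0$ a.e. Then $\kappa_{x,k}$ is concentrated on $T_{x,k}$, while $\kappa_{x,0}-\kappa_{x,k}\le\gamma-\kappa_{x,k}$ does not charge $T_{x,k}$. As $S_1>0$, for a.e.\ $k$ the events $\{kS_1<1\}$ and $\{W_1\in T_{S_0,k}\}$ coincide a.s. Integrating in $k$, we get
$$1/S_1=f(S_0,W_1),\qquad\text{where } f(x,w)=|\{k>0:q(x,k)>\Phi(-w)\}|.$$
Note that $\int f(x,\cdot)\,d\gamma=1/x$. For $g\ge0$, Lemma~\ref{lem:girsanov} gives
$$\bE[g(S_0,W)]=\bE[S_1f(S_0,W_1)g(S_0,W)]\le\iint g(x,w)\,xf(x,w_1)\,\bW(dw)\,\mu_0(dx).$$
Both sides are integrals of $g$ against probability measures, so these measures are equal.

Let $M_t=(f(S_0,\cdot)*\gamma_{1-t})(W_t)$. Lemma~\ref{lem:girsanov} on $[t,1]$ gives $1=\bE[S_1f(S_0,W_1)|\cF_t]\le S_tM_t$, and on $[0,t]$ it gives $\bE[S_tM_t]\le1$. Hence $S_t=1/M_t$ a.s. Since $f_p(u,\cdot)=f(1/r(u),\cdot)$, comparison with \eqref{eq:construction} shows that $S$ has the law of $S^p$.
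\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $S\in\cA$, then $\bE[S_1|S_0]\le S_0$, and Jensen's inequality gives $P_0\le P_1$. Conversely, let $\mu_0\preccurlyeq\mu_1$. Take a monotone version of the Bass density $p^*$ and set $S^*=S^{p^*}\in\cA$.

Let $S\in\cA$ and $p=p_S$. By \eqref{eq:VW} and \eqref{eq:valueSp} applied to $S^*$, the left-hand side of \eqref{eq:overtake} is at most
$$\limsup_n\Big(\bE[V(S)\wedge n]-\iint\cI_n(p)\Big)+\limsup_n\iint\big(\cI_n(p)-\cI_n(p^*)\big).$$
By Propositions~\ref{prop:dynamic} and \ref{prop:key} both terms are non-positive. They both vanish only if $S$ has the law of $S^p$ and $p=p^*$. This proves \eqref{eq:overtake}.

By monotone convergence, \eqref{eq:overtake} gives $\bE[V(S)]\le\bE[V(S^*)]$, with strict inequality if the laws differ and the right-hand side is finite. In the same way \eqref{eq:VW}, \eqref{eq:valueSp} and Proposition~\ref{prop:key} give $\bE[V(S^*)]=\iint\cI(p^*)\ge\iint\cI(p)$ for all $p\in\cK$, which is \eqref{eq:static}.

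Finally, suppose that $\GP=\infty$. For $\tau\in(0,1)$ the process $S^*_{(t/\tau)\wedge1}$ is admissible, on an enlarged space, and its integrated volatility is $\sqrt\tau\,V(S^*)$. These processes all attain the value $\infty$. Their laws are distinct, because $V(S^*)$ is a.s.\ finite and not a.s.\ zero.
\end{proof}

\section{Size of the optimal value}\label{sec:value}

Let $S\in\cA$, $L=\log(S_0/S_1)$ and $\ell=\log(Q_0/Q_1)$. We first recall the classical comparison with the quantile coupling, in a form which needs no moments. Let $\Psi_i$ be the distribution function of $\log S_i$. For $t\in\bR$,
$$\bE[(t-L)^+]=\int\bP(\log S_0\le s<\log S_1+t)\,ds\ge\int\big(\Psi_0(s)-\Psi_1(s-t)\big)^+ds,$$
with equality for the quantile coupling. Therefore
\begin{equation}\label{eq:quantile}
\bE[L\wedge t]\le\int_0^1(\ell\wedge t)\,dv.
\end{equation}
For $t=0$ this gives $\int\ell^-\le\bE[L^-]\le\bE[e^{-L}]\le1$. Moreover, for any coupling,
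$$\bP(\log S_1\le s<\log S_0)-\bP(\log S_0\le s<\log S_1)=\Psi_1(s)-\Psi_0(s).$$
We integrate this in $s$ for both couplings. The negative parts are integrable, so
\begin{equation}\label{eq:meanL}
\bE[L]=\int_0^1\ell\,dv=\Lambda\in(-\infty,\infty].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:value}]
\emph{Upper bound.} Let
$$\psi(d)=\frac12+\int_{1/2}^\infty(d\wedge t)\,(2t)^{-3/2}dt=\begin{cases}d+\frac12,&d\le\frac12,\\ \sqrt{2d},&d\ge\frac12.\end{cases}$$
Then $\psi(d)\le\sqrt{2d^+}+\frac12$, and \eqref{eq:quantile} gives $\bE[\psi(L)]\le\int\psi(\ell)\,dv\le D+\frac12$. We claim that for all $w,d\in\bR$,
\begin{equation}\label{eq:young}
e^d\big(w-\tfrac12-\psi(d)\big)\le\chi(w):=e^{w-2}+e^{(w-1/2)^2/2-1}\one_{\{w>3/2\}}.
\end{equation}
For $d\le\frac12$ the left-hand side is $e^d(w-1-d)\le e^{w-2}$. For $d=s^2/2$ with $s\ge1$, it is positive only if $y=w-\frac12>s$. In that case it equals
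$$e^{y^2/2}(y-s)e^{-(y-s)(y+s)/2}\le e^{y^2/2}(y-s)e^{-(y-s)}\le e^{y^2/2-1}.$$
This proves \eqref{eq:young}. We also have $\int\chi\,d\gamma=e^{-3/2}+\sqrt{2/\pi}\,e^{-13/8}<\frac12$. Taking $w=W_1$ and $d=L$ in \eqref{eq:young}, and using Lemma~\ref{lem:girsanov}, we obtain
$$\bE[V(S)]=\bE[W_1]\le\frac12+\bE[\psi(L)]+\bE\Big[\frac{S_1}{S_0}\chi(W_1)\Big]\le D+\frac32.$$

\emph{Lower bounds.} The middle inequality in \eqref{eq:value} follows from \eqref{eq:static} and Lemma~\ref{lem:JM}. For the first it suffices to show that $\sqrt{2\log(1/\rho)}\le\theta(\rho)+1$ on $(0,1)$. If $\rho=\Phi(-z)\le\frac12$, then $\theta(\rho)=\lambda(z)\ge z\ge0$ and
$$2\log(1/\rho)=z^2+\log(2\pi)+2\log\lambda(z)\le\lambda(z)^2+2\lambda(z).$$
If $\rho\ge\frac12$, then $\sqrt{2\log(1/\rho)}\le2\sqrt{1-\rho}\le1+(1-\rho)\le1+\theta(\rho)$, because $H(\frac12)=\sqrt{8/\pi}>1$. The uniqueness criterion now follows from Theorem~\ref{thm:main}.

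\emph{Sharpness of $\theta$.} Let $\mu_0=\delta_1$, so that $r=\one_{(0,1)}$. By \eqref{eq:static} and Jensen's inequality, $\GP=\int\cI(c(k))\,dk$. For $\rho\le\frac12$ take $\mu_1=\delta_\rho$, which gives $\GP=\cI(\rho)/\rho=\theta(\rho)$. For $\rho\in(\frac12,1)$ let $\mu_1$ put mass $1/(2\rho)$ at $\rho$ and the remaining mass at $\rho/(2\rho-1)>1$. Then $\mu_1$ has mean one and $\GP=2(1-\rho)\cI(\frac12)/\rho=\theta(\rho)/(2\rho)$. In both cases the middle inequality is an equality, and $Q_1/Q_0=\rho$ on a set of positive measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gmbb}]
Let $S\in\cA$ and $\tau_N=\inf\{t:\int_0^t\sigma^2\ge N\}\wedge1$. We have $\bE[\log(S_{\tau_N}/S_1)]\ge\bE[1-S_1/S_{\tau_N}]\ge0$, and so
$$\bE[L]\ge\bE[\log(S_0/S_{\tau_N})]=\frac12\bE\int_0^{\tau_N}\sigma_t^2dt.$$
Thus $\bE\int_0^1\sigma_t^2dt\le2\bE[L]$. If the left-hand side is finite, then $\int\sigma\,dB$ is a martingale and equality holds. By \eqref{eq:meanL}, $\bE\int_0^1\sigma_t^2dt=2\Lambda$ in all cases. If $\Lambda=\infty$, the cost of $S$ is infinite. Otherwise $\GP\le\sqrt{2\Lambda}<\infty$, the cost of $S$ is $\bar\sigma^2+2\Lambda-2\bar\sigma\bE[V(S)]$, and Theorem~\ref{thm:main} applies.
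\end{proof}

\section{Structure and stability of the optimiser}\label{sec:structure}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
(i) We compute $f_{p^*}$ using Lemma~\ref{lem:blocks}(ii). For a.e.\ $u$ outside the intervals $U_J$ we have $f_{p^*}(u,\cdot)=r(u)$, so $S^*$ is constant. For a.e.\ $u\in U_J$,
$$f_{p^*}(u,w)=F_J(a_J(u)+w),\qquad F_J(x)=\inf K_J+|\{k\in K_J:b_J(k)<x\}|.$$
The function $F_J$ is non-decreasing and $(F_J*\gamma)(a_J(u))=r(u)\in\bR_+$, so $F_J$ is finite. With $X=a_J(u)+W$, the construction \eqref{eq:construction} conditioned on $\{u\in U_J\}$ is that of Definition~\ref{def:bass}.

Conversely, let $S\in\cA$ have the stated form. Fix $J$, and let $F$ and $X$ be as in Definition~\ref{def:bass} for the law of $S$ given $\{S_0\in J\}$. If $F$ is constant we may take $X_0=0$. Otherwise $F(0,\cdot)$ is strictly increasing where it is finite. In either case $X_0$ is a function of $S_0$. Denote its value at $S_0=1/r(u)$ by $a(u)$, and let $b(k)=\inf\{F>k\}\in[-\infty,\infty]$. From \eqref{eq:q} we get
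$$p_S(u,k)=\gamma\big(\{w:F(a(u)+w)>k\}\big)=\Phi(a(u)-b(k))\quad\text{a.e.\ on }U_J\times\bR_+.$$
Hence $f_{p_S}(u,w)=F(a(u)+w)$ for a.e.\ $(u,w)\in U_J\times\bR$. Outside the intervals $U_J$ we have $f_{p_S}(u,\cdot)=r(u)$. It follows that $S$ has the law of $S^{p_S}$.

If $k\in K_J$ and $b(k)=\pm\infty$, then $p_S(\cdot,k)-p^*(\cdot,k)$ has a strict sign on $U_J$. By Lemma~\ref{lem:blocks}(i) and (ii) such $k$ form a null set. So $p_S$ is a Bass density, and $p_S=p^*$.

(ii) Let $\mu_0^n\preccurlyeq\mu_1^n$ and $\mu^n_i\to\mu_i$ weakly. The probability densities $k\mapsto\nu_i^n((k,\infty))=\int x\one_{\{kx<1\}}\mu_i^n(dx)$ converge a.e., hence in $L^1$, to $k\mapsto\nu_i((k,\infty))$. The $L^1$ distance between two non-increasing functions is the area between their graphs, so it is preserved on taking generalised inverses. Thus $r_n\to r$ and $c_n\to c$ in $L^1$. By Lemma~\ref{lem:compact} the Bass densities $p_n^*$ form a relatively compact sequence. Its limit points lie in $\cK\cap\cB=\{p^*\}$, so $p_n^*\to p^*$ in $L^1$.

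Let $M^n$ and $M$ be the corresponding processes in \eqref{eq:construction}. The definition of $f_p$ gives
$$\|M_1^n-M_1\|_{L^1(du\otimes\bW)}\le\|p_n^*-p^*\|_{L^1}\to0.$$
So $\bP^{p_n^*}\to\bP^{p^*}$ in total variation. By Doob's inequality, $\sup_t|M^n_t-M_t|\to0$ in $(du\otimes\bW)$-measure, and hence in $\bP^{p^*}$-probability. Therefore the law of $M^n$ under $\bP^{p_n^*}$ converges weakly to the law of $M$ under $\bP^{p^*}$. All these laws are carried by strictly positive paths, where $M\mapsto1/M$ is continuous.

(iii) Take $S\in\cA$ and a small $\varepsilon>0$, and condition on $S_0\in[\varepsilon,1/\varepsilon]$. Let $Y=(1-\varepsilon)(S_1\wedge\varepsilon^{-1})+\varepsilon S_0$, so that $\bar Y=\bE[Y|S_0]\le S_0$. Independently, with probability $\varepsilon$, replace $Y$ by $(S_0-(1-\varepsilon)\bar Y)/\varepsilon\in[S_0,S_0/\varepsilon]$. Together with $S_0$, the resulting variable forms a one-step martingale with values in a compact subset of $\bR_+$. It converges in law to $(S_0,S_1)$ as $\varepsilon\to0$.
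\end{proof}

\section{Relations with the arithmetic problem}\label{sec:relations}

\begin{proof}[Proof of Proposition \ref{prop:ap}]
Let $M$ be admissible for $\mathbf{AP}_{\nu_0,\bar\nu_1}$ under a measure $\tilde\bP$. Then $M\ge0$, $M_0>0$ and $\tilde\bE[M_1]=1$. By Lemma~\ref{lem:numeraire} with $d\bQ=M_0\,d\tilde\bP$, the process $S=1/M$ belongs to $\cA$ under $d\bP=M_1\,d\tilde\bP$. Since $\Sigma$ vanishes a.e.\ after $M$ has hit zero,
$$\bE[V(S)]=\tilde\bE\int_0^1M_t\,\frac{\Sigma_t}{M_t}\,\one_{\{M_t>0\}}\,dt=\tilde\bE\int_0^1\Sigma_t\,dt.$$
So $\mathbf{AP}_{\nu_0,\bar\nu_1}\le\GP$. Here $\{r>0\}=(0,1)$. Under the probability measure $du|_{(0,1)}\otimes\bW$, the process $M^*$ given by \eqref{eq:construction} for $p^*$ is a martingale from $\nu_0$ to $\bar\nu_1$, and it is mapped to $S^*$. Hence the two values agree and $M^*$ is optimal.

Suppose that $D<\infty$ and that $M$ is optimal. Then $S$ has the law of $S^*$, so for $t<1$ and $g\ge0$,
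$$\tilde\bE\big[g\big((M_s)_{s\le t}\big)\one_{\{M_t>0\}}\big]=\bE\big[g\big((1/S^*_s)_{s\le t}\big)S_t^*\big].$$
The same identity holds for $M^*$, which is strictly positive before time one. Taking $g=1$ shows that $M_t>0$ a.s. So $M$ and $M^*$ have the same law on $[0,t]$ for each $t<1$, and by continuity on $[0,1]$.
\end{proof}

Every pair of probability measures on $[0,\infty)$ in convex order, with mean one and no initial atom at zero, is of the form $(\nu_0,\bar\nu_1)$. For these pairs Theorem~\ref{thm:value} therefore also decides when \eqref{eq:ap} is finite, assuming first moments only.

\begin{thebibliography}{99}

\bibitem{AcMa26}
{\sc B.~Acciaio and A.~Marini}, {\em Fixed points for the $q$-Bass martingale: existence, stability, and convergence}, arXiv:2609.07351, (2026).

\bibitem{BaLoOb24}
{\sc J.~Backhoff, G.~Loeper, and J.~Ob\l\'oj}, {\em Geometric martingale Benamou--Brenier transport and geometric Bass martingales}, arXiv:2406.04016, (2024).

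\bibitem{BaBeHuKa20}
{\sc J.~Backhoff-Veraguas, M.~Beiglb\"ock, M.~Huesmann, and S.~K\"allblad}, {\em Martingale Benamou--Brenier: a probabilistic perspective}, Ann. Probab., 48 (2020), pp.~2258--2289.

\bibitem{BaBeScTs23}
{\sc J.~Backhoff-Veraguas, M.~Beiglb\"ock, W.~Schachermayer, and B.~Tschiderer}, {\em Existence of Bass martingales and the martingale Benamou--Brenier problem in $\mathbb R^d$}, arXiv:2306.11019.

\bibitem{BeHaPa26}
{\sc M.~Beiglb\"ock, M.~Hasenbichler, and G.~Pammer}, {\em Bass martingales need not stretch}, arXiv:2611.06758, (2026).

\bibitem{BeJoMaPa23}
{\sc M.~Beiglb\"ock, B.~Jourdain, W.~Margheriti, and G.~Pammer}, {\em Stability of the weak martingale optimal transport problem}, Ann. Appl. Probab., 33 (2023).

\bibitem{BPR24}
{\sc M.~Beiglb\"ock, G.~Pammer, and L.~Riess}, {\em Change of numeraire for weak martingale transport}, arXiv:2406.07523, (2024).

\bibitem{CaLaMa14}
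{\sc L.~Campi, I.~Laachir, and C.~Martini}, {\em Change of numeraire in the two-marginals martingale transport problem}, Finance Stoch., 21 (2017), pp.~471--486.

\bibitem{CaWu03}
{\sc P.~Carr and L.~Wu}, {\em The finite moment log stable process and option pricing}, J. Finance, 58 (2003), pp.~753--777.

\bibitem{ChDiSl11}
{\sc S.~Chatterjee, P.~Diaconis, and A.~Sly}, {\em Random graphs with a given degree sequence}, Ann. Appl. Probab., 21 (2011), pp.~1400--1435.

\bibitem{CoHe21}
{\sc A.~Conze and P.~Henry-Labord\`ere}, {\em Bass construction with multi-marginals: lightspeed computation in a new local volatility model}, SSRN:3853085, (2021).

\bibitem{CoHo05}
{\sc A.~M.~G. Cox and D.~Hobson}, {\em Local martingales, bubbles and option prices}, Finance Stoch., 9 (2005), pp.~477--492.

\bibitem{DeSc95}
{\sc F.~Delbaen and W.~Schachermayer}, {\em Arbitrage possibilities in Bessel processes and their relations to local martingales}, Probab. Theory Related Fields, 102 (1995), pp.~357--366.

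\bibitem{Ga67}
{\sc D.~Gale}, {\em On optimal development in a multi-sector economy}, Rev. Econ. Stud., 34 (1967), pp.~1--18.

\bibitem{GhNuBe22}
{\sc P.~Ghosal, M.~Nutz, and E.~Bernton}, {\em Stability of entropic optimal transport and Schr\"odinger bridges}, J. Funct. Anal., 283 (2022); arXiv:2106.03670.

\bibitem{HJLOP}
{\sc M.~Hasenbichler, B.~Joseph, G.~Loeper, J.~Ob\l\'oj, and G.~Pammer}, {\em The martingale Sinkhorn algorithm}, arXiv:2310.13797, revised version.

\bibitem{JoMa20}
{\sc B.~Jourdain and W.~Margheriti}, {\em A new family of one dimensional martingale couplings}, Electron. J. Probab., 25 (2020).

\bibitem{KoMc15}
{\sc J.~Korman and R.~J. McCann}, {\em Optimal transportation with capacity constraints}, Trans. Amer. Math. Soc., 367 (2015), pp.~1501--1521.

\bibitem{ReYo99}
{\sc D.~Revuz and M.~Yor}, {\em Continuous martingales and Brownian motion}, third ed., Springer, 1999.

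\bibitem{Sa53}
{\sc M.~R. Sampford}, {\em Some inequalities on Mill's ratio and related functions}, Ann. Math. Statist., 24 (1953), pp.~130--132.

\end{thebibliography}

\end{document}
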